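\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\sm}{\setminus}
\newcommand{\tp}{^{\top}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{Coincident Rigidity of $d$-Dimensional Frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fekete, Jord\'an and Kaszanitzky showed that a graph $G$ has an infinitesimally rigid realisation in $\R^2$ with two given vertices $u,v$ coincident exactly when $G-uv$ and $G/uv$ are rigid. Guler and Jackson observed that this fails in $\R^3$. We solve the problem in every dimension. One further condition is needed: the generic stress rank of $G+uv$ must exceed that of $G/uv$. We also determine the rank function of the associated matroid. For several sets of coincident vertices, we show that three sets in the plane already give a problem equivalent to symbolic determinant identity testing, and that a min-max formula approximates the rank of every framework of large girth, however degenerate.
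\end{abstract}

\section{Introduction}

A {\em framework} $(G,p)$ in $\R^d$ consists of a finite simple graph $G=(V,E)$ and a {\em realisation} $p:V\to\R^d$. It is {\em infinitesimally rigid} if the only first-order motions of its vertices which preserve the edge lengths come from isometries of $\R^d$. It is {\em globally rigid} if each realisation in $\R^d$ with the same edge lengths is congruent to $p$. When $p$ is {\em generic}, that is, when its coordinates are algebraically independent over $\mathbb Q$, both properties depend only on $G$ \cite{AR,C05,GHT}. We then call the graph $G$ {\em rigid}, respectively {\em globally rigid}, in $\R^d$.

Inductive proofs about generic frameworks often pass through a special position, and the simplest special position is one in which two vertices occupy the same point. We say that $G$ is {\em $T$-coincident rigid} in $\R^d$ if it has an infinitesimally rigid realisation which is constant on the set $T\subseteq V$. For distinct $u,v\in V$, let $G+uv$ and $G-uv$ be the graphs obtained from $G$ by making $u,v$ adjacent and non-adjacent. Let $G/uv$ be the simple graph obtained by identifying them. In the plane, coincident rigidity reduces to generic rigidity.

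\begin{theorem}\cite{FJK}\label{thm:FJK}
A graph $G$ is $\{u,v\}$-coincident rigid in $\R^2$ if and only if $G-uv$ and $G/uv$ are rigid in $\R^2$.
\end{theorem}

Guler and Jackson \cite{GJ} proved a similar theorem for three coincident vertices in the plane, and conjectured a characterisation for any one coincident set. They also asked what happens when $d\geq 3$. They showed that Theorem \ref{thm:FJK} does not carry over as it stands: an edge $uv$ of $K_{5,5}$ is a counterexample in $\R^3$.

Later work in higher dimensions has been driven by vertex splitting. Cruickshank, Jackson and Tanigawa \cite{CJT} showed that a vertex split preserves global rigidity if the new graph is coincident rigid at the two new vertices, and applied this to braced triangulations. Cruickshank \cite{Cr} has recently verified this hypothesis whenever $G/uv$ is globally rigid and $u,v$ are adjacent, have degree at least $d+1$ and have $d-1$ common neighbours. This settled Whiteley's vertex splitting conjecture.

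We will characterise $\{u,v\}$-coincident rigidity for all graphs in all dimensions. The ingredient missing from Theorem \ref{thm:FJK} is the {\em stress rank} $s_d(G)$, the largest rank of a stress matrix of a generic realisation of $G$ in $\R^d$ (see Section \ref{sec:prelim}). This is the invariant which decides global rigidity.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with at least $d+2$ vertices and let $u,v$ be distinct vertices of $G$. Then $G$ is $\{u,v\}$-coincident rigid in $\R^d$ if and only if $G-uv$ and $G/uv$ are rigid in $\R^d$ and
\[
s_d(G+uv)>s_d(G/uv).
\]
\end{theorem}

We deduce this from a formula for the rank function of the coincident rigidity matroid. Let $r_d(G)$ be the rank of the rigidity matrix of a generic realisation of $G$ in $\R^d$. Let $r_d^{uv}(G)$ be the largest rank attained by a realisation with $p(u)=p(v)$.

\begin{theorem}\label{thm:rank}
Let $u,v$ be distinct vertices of a graph $G$. Then
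\[
r_d^{uv}(G)=\min\{r_d(G-uv)-\varepsilon,\; r_d(G/uv)+d\},
\]
where $\varepsilon=1$ if $r_d(G+uv)=r_d(G-uv)$ and $s_d(G+uv)\leq s_d(G/uv)$, and $\varepsilon=0$ otherwise.
\end{theorem}

Thus the upper bound given by deletion and contraction is never wrong by more than one, whatever the dimension. The next result shows that it is no accident that $K_{5,5}$ is also Connelly's counterexample \cite{C91} to Hendrickson's conjecture on global rigidity. Part (b) strengthens the criterion of \cite{CJT} to an equivalence, with no assumption on the neighbours of $u$ and $v$.

\begin{corollary}\label{cor:global}
Let $G$ be a graph with at least $d+2$ vertices and let $u,v$ be distinct vertices of $G$.\\
(a) Suppose that $u$ and $v$ belong to a subgraph of $G+uv$ which has at least $d+2$ vertices and is globally rigid in $\R^d$. Then $G$ is $\{u,v\}$-coincident rigid in $\R^d$ if and only if $G/uv$ is rigid in $\R^d$.\\
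(b) Suppose that $G/uv$ is globally rigid in $\R^d$. Then $G$ is $\{u,v\}$-coincident rigid in $\R^d$ if and only if $G+uv$ is globally rigid in $\R^d$.
\end{corollary}

Our other two theorems concern several coincident sets. {\em Edmonds' problem} \cite{E} is to decide whether a square matrix, whose entries are linear polynomials with integer coefficients, has non-zero determinant. Finding a deterministic polynomial algorithm for it, or even a good characterisation, is a central open problem in complexity theory, see \cite{KI}. A Laman-type theorem for three coincident sets in the plane would supply such a characterisation.

\begin{theorem}\label{thm:hard}
The following problem is polynomial-time equivalent to Edmonds' problem: given a graph $G$ and disjoint sets $T_1,T_2,T_3\subseteq V(G)$, decide whether $G$ has an infinitesimally rigid realisation in $\R^2$ which is constant on each $T_i$.
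\end{theorem}

In contrast, every special position can be handled approximately when there are no short cycles. An orientation of some of the edges of a framework $(G,p)$ is {\em free} if, at each vertex $x$, the vectors $p(x)-p(y)$ of the edges directed into $x$ are linearly independent. Let $\mu(G,p)$ be the largest number of edges in a free orientation. The matroid union theorem gives
\begin{equation}\label{eq:mu}
\mu(G,p)=\min_{F\subseteq E}\Big\{|E\sm F|+\sum_{x\in V}\dim\spn\{p(x)-p(y):xy\in F\}\Big\}.
\end{equation}

\begin{theorem}\label{thm:girth}
Let $t\geq 2$ be an integer and let $(G,p)$ be any framework in $\R^d$ such that $G$ has girth at least $2t+3$. Then its rigidity matrix $R(G,p)$ satisfies
\[
\Big(1-\frac{16}{\log t}\Big)\,\mu(G,p)\;\leq\;\rank R(G,p)\;\leq\;\mu(G,p).
\]
\end{theorem}

Suppose that $V$ is partitioned into classes and each class is placed at its own generic point. Then the dimension in (\ref{eq:mu}) is $\min\{d,c\}$, where $c$ counts the classes, other than that of $x$, to which $F$ joins $x$. So $\mu(G,p)$ is purely combinatorial and can be computed in polynomial time. The closest earlier result is due to Peled \cite{P}, who showed that $k$-regular graphs on $n$ vertices with few short cycles have generic rank $(\min\{k/2,d\}+o(1))n$. Theorem \ref{thm:girth} shows that this remains true with only $k^2+1$ distinct positions, given by a colouring in which vertices at distance at most two have different colours.

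\section{Preliminaries}\label{sec:prelim}

We regard a map $p:V\to\R^d$ as a $|V|\times d$ matrix and write $e_x$ for the unit vector of $\R^V$ indexed by $x$. An {\em infinitesimal motion} of $(G,p)$ is a map $m:V\to\R^d$ with
\begin{equation}\label{eq:motion}
(p(x)-p(y))\cdot(m(x)-m(y))=0\qquad\mbox{for all }xy\in E.
\end{equation}
The {\em rigidity matrix} $R(G,p)$ is the $|E|\times d|V|$ coefficient matrix of this system. When $|V|\geq d+1$, infinitesimal rigidity means that $\rank R(G,p)=d|V|-\binom{d+1}{2}$. A realisation is {\em regular} for $G$ if $\rank R(G,p)=r_d(G)$. The regular realisations form an open set containing the generic ones. Two vertices $u,v$ are {\em linked} in $G$ if $r_d(G+uv)=r_d(G)$.

To each $\omega\in\R^E$ we associate its {\em Laplacian}
\[
\Omega=\sum_{xy\in E}\omega_{xy}(e_x-e_y)(e_x-e_y)\tp .
\]
For all $a,b:V\to\R^d$ we have
\begin{equation}\label{eq:trace}
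\tr(a\tp\Omega b)=\sum_{xy\in E}\omega_{xy}\,(a(x)-a(y))\cdot(b(x)-b(y)).
\end{equation}
Hence the row space of $R(G,p)$ can be identified with the set of matrices $\Omega p$, as $\Omega$ ranges over the Laplacians of $G$. We call $\Omega$ a {\em stress matrix} of $(G,p)$ if $\Omega p=0$. The stress matrices form a space of dimension $|E|-\rank R(G,p)$. Their largest rank takes the same value $s_d(G)$ at every generic $p$, see \cite{GHT}. They annihilate the columns of $p$ and the all-ones vector, so $s_d(G)\leq |V|-d-1$ when $|V|\geq d+1$.

The first part of the next theorem is due to Connelly \cite{C05} and Gortler, Healy and Thurston \cite{GHT}, and the second to Hendrickson \cite{H}.

\begin{theorem}\label{thm:GHT}
A graph $G$ with $n\geq d+2$ vertices is globally rigid in $\R^d$ if and only if $s_d(G)=n-d-1$. In this case $G-e$ is rigid in $\R^d$ for every edge $e$.
\end{theorem}

We will also use two elementary facts.

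\begin{lemma}\label{lem:extend}
Let $M(z)$ be a matrix which depends smoothly on a point $z$ of a Euclidean space and has constant rank near $z_0$. Suppose that $M(z_0)a_0=b$. Then there is a smooth function $a(z)$, defined near $z_0$, such that $a(z_0)=a_0$, and $M(z)a(z)=b$ whenever $b$ is in the column space of $M(z)$.
\end{lemma}
\begin{proof}
The Moore--Penrose inverse $M(z)^\dagger$ is smooth where the rank is constant. Take $a(z)=a_0+M(z)^\dagger(b-M(z)a_0)$.
\end{proof}

\begin{lemma}\label{lem:regular}
If $p$ is regular for $G$, then each stress matrix of $(G,p)$ has rank at most $s_d(G)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:extend} it is a limit of stress matrices of generic realisations.
\end{proof}

\section{Two coincident vertices}\label{sec:pair}

Throughout this section we fix $d$, suppress it in the notation, and put
\[
G^-=G-uv,\qquad G^+=G+uv,\qquad H=G/uv,\qquad \chi=e_u-e_v .
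\]
Let $\Cc=\{p:\chi\tp p=0\}$ be the space of realisations in which $u$ and $v$ coincide. Let $J$ be the matrix of the map $\R^{V(H)}\to\R^V$ which copies the value at the contracted vertex to both $u$ and $v$. Its columns form a basis of $\chi^\perp$. Each $p\in\Cc$ equals $Jp_H$ for a unique realisation $p_H$ of $H$. If $\Omega$ is a Laplacian of $G^+$ then $J\tp\Omega J$ is a Laplacian of $H$. Every Laplacian of $H$ arises in this way from a Laplacian of $G^-$.

Fix $p_0\in\Cc$ such that $(p_0)_H$ is generic, and write $\rho=r^{uv}(G)$. The row of $uv$ vanishes on $\Cc$, so $\rho=\rank R(G^-,p_0)\leq r(G^-)$. Let
\[
\Delta=\{m(u)-m(v): m \mbox{ is an infinitesimal motion of }(G^-,p_0)\}.
\]
The motions with $m(u)=m(v)$ correspond to the motions of $(H,(p_0)_H)$. Comparing dimensions gives
\begin{equation}\label{eq:delta}
\rho=r(H)+d-\dim\Delta .
\end{equation}

\subsection{Separating the coincident vertices}

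Our main lemma deals with the case when some motion pulls $u$ and $v$ apart. The idea is that this motion lies in the kernel of every stress matrix, once a suitable weight has been put on the zero-length edge $uv$. We can then use it to move to a generic realisation without losing any stress.

Moving a framework within the kernel of its stress matrices is a technique from \cite{GHT}. Equation (\ref{eq:local}) below, together with the use of symmetry which follows it, appears in Cruickshank's argument for vertex splits \cite{Cr}.

\begin{lemma}\label{lem:transport}
Suppose that $\Delta\neq\{0\}$. Then one of the following holds:\\
(a) $\rho=r(G^-)$ and $u,v$ are not linked in $G^-$;\\
(b) $\rho=r(G^-)-1$, $u,v$ are linked in $G^-$, and $s(G^+)\leq s(H)$.
\end{lemma}
\begin{proof}
Choose a motion $m_0$ of $(G^-,p_0)$ with $\delta_0=m_0(u)-m_0(v)\neq 0$.

Suppose first that $\rho=r(G^-)$. Then $p_0$ is regular for $G^-$. Put $p_\tau=p_0+\tau e_u\delta_0\tp$. By Lemma \ref{lem:extend}, $(G^-,p_\tau)$ has a motion $m_\tau$ which tends to $m_0$ as $\tau\to0$. We have
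\[
(p_\tau(u)-p_\tau(v))\cdot(m_\tau(u)-m_\tau(v))=\tau\,(|\delta_0|^2+o(1)),
\]
and this is non-zero for small $\tau\neq0$. Hence $\rank R(G^+,p_\tau)=r(G^-)+1$ and (a) holds.

We may now assume that $\rho<r(G^-)$. Choose an open neighbourhood $\Oc$ of $p_0$ in $\Cc$ such that, for all $p\in\Oc$, we have $\rank R(G^-,p)=\rho$ and $p_H$ is regular for $H$. By Lemma \ref{lem:extend} we may shrink $\Oc$ so that $(G^-,p)$ has a motion $m_p$, depending smoothly on $p\in\Oc$, with $\delta_p=m_p\tp\chi\neq0$.

\begin{claim}\label{clm:lambda}
Let $p\in\Oc$ and let $\Omega$ be a stress matrix of $(G^-,p)$. Then there is a unique $\lambda\in\R$ such that $\Omega^+=\Omega-\lambda\chi\chi\tp$ satisfies $\Omega^+m_p=0$.
\end{claim}
\begin{proof}[Proof of Claim]
Choose $\xi\in\Cc$ and let $\dot m$ be the derivative of $m_p$ in the direction $\xi$. Differentiate (\ref{eq:motion}) in this direction, multiply by $\omega_{xy}$ and sum over the edges of $G^-$. By (\ref{eq:trace}) the result is
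\[
\tr(\xi\tp\Omega m_p)+\tr(\dot m\tp\Omega p)=0 .
\]
The second term vanishes. The columns of $\xi$ are arbitrary vectors in $\chi^\perp$, so
\begin{equation}\label{eq:local}
\Omega m_p=\chi\eta\tp\qquad\mbox{for some }\eta\in\R^d .
\end{equation}
The matrix $m_p\tp\Omega m_p=\delta_p\eta\tp$ is symmetric and $\delta_p\neq0$. Hence $\eta=\lambda\delta_p$ for a unique $\lambda$, and $\Omega m_p=\lambda\chi\chi\tp m_p$.
\end{proof}

Let $g_p=m_p\delta_p/|\delta_p|^2\in\R^V$. Then $\chi\tp g_p=1$. Consider the map
\[
\Psi:\Oc\times\R^d\to\R^{V\times d},\qquad \Psi(p,\zeta)=p+g_p\zeta\tp .
\]
Its derivative at $(p_0,0)$ is $(\xi,\zeta)\mapsto\xi+g_{p_0}\zeta\tp$. This is a bijection because $g_{p_0}\notin\chi^\perp$. So the image of $\Psi$ contains an open set, and we can choose $(p,\zeta)$ such that $q=\Psi(p,\zeta)$ is generic.

Let $\Omega$ be a stress matrix of $(G^-,p)$. The matrix $\Omega^+$ of Claim \ref{clm:lambda} is a Laplacian of $G^+$. It annihilates $g_p$, and it annihilates $p$ since $\chi\tp p=0$. Hence it is a stress matrix of $(G^+,q)$. The map $\Omega\mapsto\Omega^+$ is linear and injective, so
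\begin{equation}\label{eq:inject}
|E(G^-)|-\rho\;\leq\;|E(G^-)|+1-r(G^+).
\end{equation}
This gives $r(G^+)\leq\rho+1\leq r(G^-)\leq r(G^+)$, and equality must hold throughout. Thus $\rho=r(G^-)-1$ and $u,v$ are linked in $G^-$.

Equality in (\ref{eq:inject}) also tells us that every stress matrix of $(G^+,q)$ has the form $\Omega^+$. Take one of rank $s(G^+)$. Since $\Omega^+g_p=0$ and $\R^V=\chi^\perp\oplus\spn\{g_p\}$, the matrix $J\tp\Omega^+J$ has the same rank as $\Omega^+$. It is a stress matrix of $(H,p_H)$, because $J\tp\Omega^+Jp_H=J\tp\Omega^+p=0$. Lemma \ref{lem:regular} now gives $s(G^+)\leq s(H)$, and (b) holds.
\end{proof}

The next lemma shows that the inequality between the stress ranks is reversed when $\Delta$ is trivial and no rank is lost. We put a very large weight on a very short edge $uv$, in the spirit of the vertex splitting arguments of \cite{CW,CJT}.

\begin{lemma}\label{lem:blowup}
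Suppose that $\Delta=\{0\}$, $\rho=r(G^-)$ and $u,v$ are linked in $G^-$. Then $s(G^+)>s(H)$.
\end{lemma}
\begin{proof}
Choose a Laplacian $\Omega$ of $G^-$ such that $J\tp\Omega J$ is a stress matrix of $(H,(p_0)_H)$ of rank $s(H)$. Then $J\tp\Omega p_0=0$, so $\Omega p_0=\chi\zeta\tp$ for some $\zeta\in\R^d$.

We may assume that $\zeta\neq0$. Indeed, since $\Delta=\{0\}$, every matrix $\chi\zeta_1\tp$ is orthogonal to all motions of $(G^-,p_0)$. It therefore equals $\Omega_1p_0$ for some Laplacian $\Omega_1$ of $G^-$. Adding a small multiple of $\Omega_1$ to $\Omega$ does not decrease the rank of $J\tp\Omega J$.

Put $p_\tau=p_0+\tau e_u\zeta\tp$ for small $\tau\neq0$. Then $p_\tau$ is regular for $G^-$, because $p_0$ is. Since $r(G^+)=r(G^-)$, it is also regular for $G^+$, and the row $\tau\chi\zeta\tp$ of the edge $uv$ lies in the row space of $R(G^-,p_\tau)$. Lemma \ref{lem:extend} gives Laplacians $\Omega_\tau$ of $G^-$ such that $\Omega_\tau p_\tau=\chi\zeta\tp$ and $\Omega_\tau\to\Omega$ as $\tau\to0$. Then $\Omega_\tau-\tau^{-1}\chi\chi\tp$ is a stress matrix of $(G^+,p_\tau)$. In the basis of $\R^V$ formed by the columns of $J$ and $e_u$, its quadratic form has matrix
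\[
\begin{pmatrix}
J\tp\Omega_\tau J & J\tp\Omega_\tau e_u\\
e_u\tp\Omega_\tau J & e_u\tp\Omega_\tau e_u-\tau^{-1}
\end{pmatrix}.
\]
The last diagonal entry tends to infinity in absolute value, so its Schur complement tends to $J\tp\Omega J$. The rank is therefore at least $s(H)+1$ for small $\tau$. Now apply Lemma \ref{lem:regular}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:rank}}

We begin with Theorem \ref{thm:rank}. Suppose that $\Delta\neq\{0\}$. Then $\rho<r(H)+d$ by (\ref{eq:delta}). In both alternatives of Lemma \ref{lem:transport} we have $\rho=r(G^-)-\varepsilon$, so the formula holds.

Suppose that $\Delta=\{0\}$. Then $\rho=r(H)+d$, and we need only show that $\rho\leq r(G^-)-\varepsilon$. This is clear if $\rho<r(G^-)$. If $\rho=r(G^-)$ then $\varepsilon=0$ by Lemma \ref{lem:blowup}. This proves Theorem \ref{thm:rank}.

Now let $|V|\geq d+2$ and put $k=d|V|-\binom{d+1}{2}$. We have $r(G^-)\leq k$ and $r(H)+d\leq k$, with equality precisely when $G^-$, respectively $H$, is rigid. So $\rho=k$ if and only if both graphs are rigid and $\varepsilon=0$. When $G^-$ is rigid, $u$ and $v$ are linked in it, and $\varepsilon=0$ means that $s(G^+)>s(H)$. This proves Theorem \ref{thm:main}.
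\qed

\subsection{Proof of Corollary \ref{cor:global}}

(a) Let $K$ be the given subgraph. We may assume that it contains the edge $uv$. By Theorem \ref{thm:GHT}, $u$ and $v$ are linked in $K-uv$, and
\[
s(K)=|V(K)|-d-1>s(K/uv).
\]
So neither alternative of Lemma \ref{lem:transport} holds for $K$. Hence every motion of $(K-uv,p_0|_{V(K)})$ has $m(u)=m(v)$. It follows that $\Delta=\{0\}$, and (\ref{eq:delta}) gives $\rho=r(H)+d$. Thus $G$ is $\{u,v\}$-coincident rigid if and only if $H$ is rigid.

(b) The graph $H$ is rigid and $s(H)=|V|-d-2$. (If $|V|=d+2$ then $H$ is complete and $s(H)=0$.) By Theorem \ref{thm:GHT}, $s(G^+)>s(H)$ holds if and only if $G^+$ is globally rigid, and in that case $G^-$ is rigid. Now apply Theorem \ref{thm:main}.
\qed

\medskip
The third condition of Theorem \ref{thm:main} is needed in every dimension $d\geq3$. Let $uv$ be an edge of $G=K_{5,5}$. Then $G-uv$ is rigid in $\R^3$ and $s_3(G)=2$, see \cite{C91}. The graph $G/uv$ is the cone over $K_{4,4}$, and $K_{4,4}$ is globally rigid in $\R^2$. Coning transfers rigidity and global rigidity, in both directions, between $\R^d$ and $\R^{d+1}$, see \cite{CW}. Hence $G/uv$ is globally rigid in $\R^3$ and $s_3(G/uv)=5$. Repeated coning and Corollary \ref{cor:global}(b) give an example for each $d>3$.

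\section{Three coincident sets}\label{sec:hard}

In this section we prove Theorem \ref{thm:hard}. The rigidity problem asks whether an $a\times b$ matrix $R$ with linear entries has rank at least $k=2|V|-3$, where we may assume that $a\geq k$. Border $R$ with $a-k$ columns and $b-k$ rows of new indeterminates, with a zero block in the corner. The resulting square matrix is non-singular if and only if $\rank R\geq k$. This gives a reduction to Edmonds' problem.

For the converse, let $A$ be an $N\times N$ instance of Edmonds' problem. By the universality of the determinant \cite{V}, we may assume that each entry of $A$ is $0$, $\pm1$ or one of the indeterminates $z_1,\ldots,z_k$. We will construct a graph with vertex set $T_1\cup T_2\cup T_3\cup W$ whose non-trivial motions correspond to the non-zero vectors in the kernel of $A$.

Infinitesimal rigidity is an open condition and is preserved by invertible affine maps. So it suffices to consider the realisation in which $T_1,T_2,T_3$ lie at $(0,0),(1,0),(0,1)$, and the vertices $w\in W$ lie at points $(\alpha_w,\beta_w)$ with algebraically independent coordinates.

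The graph contains a triangle $a_0b_0c_0$ with $a_0\in T_1$, $b_0\in T_2$ and $c_0\in T_3$. Each vertex of $T_2-b_0$ is joined to $c_0$, and each vertex of $(T_3-c_0)\cup W$ is joined to $b_0$. Each vertex of $T_1-a_0$ has exactly three neighbours, one in each of $T_2$, $T_3$ and $W$. There are no other edges. The framework is infinitesimally rigid if and only if it has no non-zero motion $m$ which vanishes on the triangle.

Consider such a motion $m$. For $b\in T_2$ let $X_b$ be the first coordinate of $m(b)$. For $c\in T_3$ let $Y_c$ be the second coordinate of $m(c)$. For $w\in W$ put
\[
\sigma_w=(\alpha_w,\beta_w)\cdot m(w)/\beta_w,\qquad \gamma_w=-\alpha_w/\beta_w .
\]
We have $X_{b_0}=Y_{c_0}=0$. The edges to $b_0$ and $c_0$ make $m$, on $T_2\cup T_3\cup W$, a function of the remaining numbers $X_b,Y_c,\sigma_w$, and impose no relation between them. A vertex $a\in T_1-a_0$ with neighbours $b,c,w$ must have $m(a)=(X_b,Y_c)$, and it imposes the single equation
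\begin{equation}\label{eq:gadget}
Y_c=\gamma_wX_b+\sigma_w .
\end{equation}
We are free to impose any list of equations of this form.

Let $W=\{w_*,w_0,w_1,\ldots,w_k,w'_1,\ldots,w'_N\}$. For $w\in\{w_*,w_0,\ldots,w_k\}$ we impose (\ref{eq:gadget}) with $b=b_0$ and $c=c_0$, which forces $\sigma_w=0$. For each $w\in W-w_*$ define an affine map of the line by
\[
f_w(X)=(\gamma_wX+\sigma_w)/\gamma_{w_*}.
\]
The slopes of these maps are algebraically independent. We may therefore write
\[
f_{w_i}(X)=z_iX\quad(0\leq i\leq k),\qquad f_{w'_j}(X)=\nu_jX+\tau_j\quad(1\leq j\leq N),
\]
where $z_0,\ldots,z_k,\nu_1,\ldots,\nu_N$ are algebraically independent and $\tau_1,\ldots,\tau_N$ are unknowns.

Given $b,b'\in T_2$, we can impose $X_{b'}=f_w(X_b)$ by taking a new vertex $c\in T_3$ and the two equations $Y_c=\gamma_wX_b+\sigma_w$ and $Y_c=\gamma_{w_*}X_{b'}$. Exchanging $b$ and $b'$ gives $X_{b'}=f_w^{-1}(X_b)$. Now let $h$ be any word in the maps $f_w$ and their inverses. A chain of these gadgets which starts and ends at $b_0$, and passes through new vertices of $T_2$, imposes the equation $h(0)=0$. It determines all of its new unknowns and imposes nothing else.

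The commutator $h_j=f_{w'_j}f_{w_0}f_{w'_j}^{-1}f_{w_0}^{-1}$ is the translation by $(1-z_0)\tau_j$. Its inverse is the translation by $-(1-z_0)\tau_j$, and $f_{w_i}h_jf_{w_i}^{-1}$ is the translation by $z_i(1-z_0)\tau_j$. So, for each row $\ell$ of $A$, some word of length at most $6N$ represents the translation by $(1-z_0)\sum_jA_{\ell j}\tau_j$. We add one chain for each non-zero row. The motions which vanish on the triangle now correspond bijectively to the solutions of $A\tau=0$. Hence the framework is infinitesimally rigid if and only if $\det A\neq0$. The graph has $O(N^2)$ vertices, so the proof is complete.
\qed

\section{Frameworks of large girth}\label{sec:girth}

In this section we prove Theorem \ref{thm:girth}. We estimate the space of motions by a resolvent recursion, as in \cite{BLS,P}. To make the estimate independent of $p$, we first rescale the equations in the manner of Gurvits \cite{Gu}. Friedman \cite{F} relates a quantity similar to (\ref{eq:mu}) to the twisted homology of covers of a fixed graph. Logarithms are natural, and we put $\varphi(s)=s\log s$ and $\varphi(0)=0$. The function $\varphi$ is convex and $\varphi\geq-1/2$.

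The upper bound follows from (\ref{eq:mu}), since the rows indexed by $F$ lie in the direct sum of the subspaces which appear there.

For the lower bound, let $N=\mu(G,p)$. We may assume that $N\geq1$. Fix a free orientation of $N$ edges and delete all other edges. Let $X_x$ be the span of the vectors of the edges directed into $x$, so that $\sum_x\dim X_x=N$. Let $\Gamma$ be the space of motions with $m(x)\in X_x$ for all $x$. The rank of $R(G,p)$ is at least $N-\dim\Gamma$, so it will suffice to show that $\dim\Gamma\leq 16N/\log t$. The space $\Gamma$ is defined by the equations
\begin{equation}\label{eq:system}
a_{x,e}\cdot m(x)=a_{y,e}\cdot m(y)\qquad(e=xy\in E),
\end{equation}
where $a_{x,e}$ and $a_{y,e}$ are the orthogonal projections of $p(x)-p(y)$ onto $X_x$ and $X_y$.

For a family $P=(P_x)$ of positive definite operators on the spaces $X_x$, put
\[
C_e(P)=a_{x,e}\tp P_xa_{x,e}+a_{y,e}\tp P_ya_{y,e}\qquad(e=xy).
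\]

\begin{claim}\label{clm:scale}
After a change of variables in each $X_x$ and a rescaling of the equations (\ref{eq:system}), we may assume that $|a_{x,e}|^2+|a_{y,e}|^2=1$ for each edge $e=xy$, and that
\begin{equation}\label{eq:cap}
\sum_x\log\det P_x\leq\sum_e\log C_e(P)+\log2\qquad\mbox{for all }P.
\end{equation}
\end{claim}
\begin{proof}[Proof of Claim]
Let $f(P)=\prod_eC_e(P)/\prod_x\det P_x$. The vectors $a_{x,e}$ of the edges directed into $x$ form a basis of $X_x$. Let $D_x$ be the determinant of this basis. Hadamard's inequality gives $f(P)\geq\prod_xD_x^2>0$. So we can choose $Q$ with $f(Q)\leq2\inf f$. Replace each $a_{x,e}$ by $Q_x^{1/2}a_{x,e}/C_e(Q)^{1/2}$. This does not change $\dim\Gamma$, and it replaces $f(P)$ by $f(Q^{1/2}PQ^{1/2})/f(Q)\geq1/2$.
\end{proof}

Put $\eta=t^{-1/2}$. Let $b=(b_{x,e})$ be a family of positive numbers, one for each vertex $x$ and each edge $e$ at $x$. Define
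\begin{align*}
P_x(b)&=\Big(\eta I+\sum_{f=xy}\frac{a_{x,f}a_{x,f}\tp}{b_{y,f}}\Big)^{-1},\\
M_{x,e}(b)&=\eta I+\sum_{f=xy,\;f\neq e}\frac{a_{x,f}a_{x,f}\tp}{b_{y,f}},\\
\Phi(b)_{x,e}&=1+a_{x,e}\tp M_{x,e}(b)^{-1}a_{x,e}.
\end{align*}
The map $\Phi$ is monotone and its values lie in $[1,1+1/\eta]$. Let $b^0$ have all entries equal to $1+1/\eta$, and put $b^{j+1}=\Phi(b^j)$. This sequence decreases to a fixed point of $\Phi$. From now on $b$ denotes this fixed point, and $P_x=P_x(b)$.

\begin{claim}\label{clm:upper}
$\dim\Gamma\leq2\eta\sum_x\tr P_x$.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose that $b^j\leq\kappa b$ for some $\kappa\geq1$. We have $M_{x,e}(\kappa b)\succeq\kappa^{-1}M_{x,e}(b)$ and $b\leq1+1/\eta$. Hence, entry by entry,
\[
b^{j+1}\leq1+\kappa(b-1)\leq\Big(1+\frac{\kappa-1}{1+\eta}\Big)b .
\]
Starting with $\kappa=1+1/\eta$, we obtain $b^t\leq(1+\eta^{-1}(1+\eta)^{-t})b\leq2b$. Thus $P_x(b^t)\preceq2P_x$.

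Let $m\in\Gamma$, and let $S^j_{x,e}$ be the sum of $\eta|m(z)|^2$ over all vertices $z$ at distance at most $j$ from $x$ in $G-e$. We show by induction that
\begin{equation}\label{eq:ind}
(a_{x,e}\cdot m(x))^2\leq b^j_{x,e}S^j_{x,e}\qquad(0\leq j\leq t).
\end{equation}
This is clear for $j=0$. For $j\leq t$, the girth hypothesis implies that the vertex sets which define the sums $S^j_{y,f}$, for the edges $f=xy$ at $x$, are pairwise disjoint and avoid $x$. So (\ref{eq:system}) and (\ref{eq:ind}) give
\[
S^{j+1}_{x,e}\;\geq\;\eta|m(x)|^2+\sum_{f=xy,\;f\neq e}S^j_{y,f}\;\geq\; m(x)\tp M_{x,e}(b^j)\,m(x).
\]
The Cauchy--Schwarz inequality now yields (\ref{eq:ind}) for $j+1$.

The same argument, with $j=t$ and no edge omitted, gives
\[
\eta\sum_{z\in V}|m(z)|^2\;\geq\; m(x)\tp P_x(b^t)^{-1}m(x)\;\geq\; m(x)\tp(2P_x)^{-1}m(x).
\]
Hence the coordinate map $\pi_x:\Gamma\to X_x$ satisfies $\pi_x\pi_x\tp\preceq2\eta P_x$. The claim follows, since $\dim\Gamma=\sum_x\tr\pi_x\pi_x\tp$.
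\end{proof}

\begin{claim}\label{clm:trace}
$\eta\sum_x\tr P_x\leq 8N/\log t$.
\end{claim}
\begin{proof}[Proof of Claim]
For an edge $e=xy$ put $c_{x,e}=a_{x,e}\tp P_xa_{x,e}$ and $\theta_{x,e}=c_{x,e}/b_{y,e}$. Multiply the defining expression for $P_x^{-1}$ by $\varphi(P_x)=P_x\log P_x$ and take the trace. Since $|a_{x,e}|\leq1$ and $\varphi(0)=0$, Jensen's inequality gives $a_{x,e}\tp\varphi(P_x)a_{x,e}\geq\varphi(c_{x,e})$. We obtain
\begin{equation}\label{eq:logdet}
\log\det P_x\;\geq\;\eta\tr\varphi(P_x)+\sum_{e\ni x}\theta_{x,e}\log c_{x,e},
\end{equation}
where a term with $c_{x,e}=0$ is read as zero.

Fix $e=xy$ and drop it from the notation. Put $h=b_x+b_y-1$ and $C=c_x+c_y=C_e(P)$. The Sherman--Morrison formula and the equation $b=\Phi(b)$ give
\[
c_x=\frac{(b_x-1)b_y}{h},\qquad\theta_x=\frac{b_x-1}{h},
\]
and similarly for $y$. It follows that
\[
\theta_x+\theta_y=1-1/h,\qquad C\leq h,\qquad |c_x-c_y|\leq1,\qquad\theta_x\leq\min\{c_x,1\}.
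\]
The last two of these imply that $c_x/C\geq c_x/(2c_x+1)\geq\theta_x/3$, and likewise for $y$. Therefore
\begin{align*}
\theta_x\log c_x+\theta_y\log c_y
&\geq(1-1/h)\log C+\varphi(\theta_x)+\varphi(\theta_y)-\log3\\
&\geq\log C-3/2-\log3,
\end{align*}
where we have used $(\log C)/h\leq(\log h)/h\leq1/2$.

Now sum (\ref{eq:logdet}) over all vertices and apply (\ref{eq:cap}). This gives
\[
\eta\sum_x\tr\varphi(P_x)\leq(3/2+\log3)N+\log2 .
\]
The operators $P_x$ have $N$ eigenvalues in total, and each eigenvalue $s$ satisfies
\[
\eta\varphi(s)=\varphi(\eta s)+\eta s\log(1/\eta)\geq\eta s\log(1/\eta)-1/2 .
\]
Hence $\log(1/\eta)\cdot\eta\sum_x\tr P_x\leq(2+\log6)N\leq4N$. The claim follows because $\log(1/\eta)=\frac12\log t$.
\end{proof}

Claims \ref{clm:upper} and \ref{clm:trace} give $\dim\Gamma\leq16N/\log t$, which proves Theorem \ref{thm:girth}.
\qed

\medskip
Some error term is unavoidable. Let $d\geq2$, let $G$ be a covering graph of $K_{d+2}$ of large girth, and place each vertex at the position of its image in a generic realisation of $K_{d+2}$. Then $\mu(G,p)=|E|$. On the other hand, the non-zero stress of $K_{d+2}$ lifts to $(G,p)$, so $\rank R(G,p)<|E|$.

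\section{Closing Remarks}\label{sec:close}

\subsection{The stress rank condition}

Like Theorem \ref{thm:FJK}, Theorem \ref{thm:main} expresses coincident rigidity in terms of generic invariants of associated graphs. It does not describe $r_d$ or $s_d$ by counting conditions. Any such description for a family of graphs can, however, be passed through it. For example, the graph of a connected triangulated $(d-1)$-manifold is globally rigid in $\R^d$ when $d\geq3$ and the graph is $(d+1)$-connected and non-planar \cite{CJT2}. By Corollary \ref{cor:global}(a), such a graph $G$ is $\{u,v\}$-coincident rigid exactly when $G/uv$ is rigid, for every pair $u,v$.

Theorems \ref{thm:FJK} and \ref{thm:main} together show that the stress rank condition is redundant in the plane. It would be interesting to know whether all of its failures in $\R^3$ can be traced to $K_{5,5}$.

\subsection{\boldmath One coincident set of size at least three}

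We have not obtained an exact formula for a single coincident set $T$ with $|T|\geq3$ in dimension $d\geq3$, and Theorem \ref{thm:hard} does not rule one out. The proof of Lemma \ref{lem:transport} uses the fact that $\Cc$ has codimension $d$, so that one function $g_p$ is enough to reach a generic realisation. For larger $T$ the coordinates of the motions may span only a proper subspace of the functions on $T$. The same construction then ends at another special position.

\end{document}
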